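\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Dbcoh}{D^b_{\mathrm{coh}}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}
\newcommand{\lra}{\longrightarrow}

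\title[Categorical Torelli theorem for Calabi--Yau components]{Categorical Torelli theorem for hypersurfaces with Calabi--Yau Kuznetsov components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The categorical Torelli problem asks whether a smooth Fano hypersurface of degree $d$ in $\P^{N-1}$ is determined by its Kuznetsov component. The answer is known to be positive when $d$ does not divide $N$. When $d$ divides $N$, the component is a Calabi--Yau category, and a positive answer was known only for large~$d$. We prove that the answer is positive for all but fourteen pairs $(d,N)$. One of these corresponds to cubic fourfolds, for which it is negative, and the other thirteen remain open. In particular, the categorical Torelli theorem holds for all smooth Fano hypersurfaces of dimension at least $20$. We deduce this from an algebraic statement: if $N(d-2)\geq d(d+5)$, then a smooth hypersurface is determined by the $d$-th Veronese subring of its Jacobian ring.
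\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Fano variety can be reconstructed from its derived category of coherent sheaves; see~\cite{BO}. Part of this category is generated by exceptional line bundles and does not change when the variety is deformed, so it is natural to ask whether the remaining part is enough for the reconstruction. This question is called the categorical Torelli problem. We study it for hypersurfaces over the complex numbers.

\begin{definition}
  Let $X\subset\P^{N-1}$ be a smooth hypersurface of degree $d$, where $3\leq d<N$. Its \emph{Kuznetsov component} is the admissible subcategory
  \[
    \mA_X:=\langle\O_X,\O_X(1),\dots,\O_X(N-d-1)\rangle^\perp\subset\Dbcoh(X).
  \]
  We say that the \emph{categorical Torelli theorem holds for $(d,N)$} if any two such hypersurfaces with equivalent Kuznetsov components are projectively equivalent.
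\end{definition}

For cubic threefolds the theorem was proved in~\cite{BMMS}. Huybrechts and Rennemo~\cite{HR} and Pirozhkov~\cite{Pir} recovered a hypersurface from $\mA_X$ together with an additional datum, the rotation autoequivalence. If $d$ does not divide $N$, this datum is unnecessary: by the work of Lin, Rennemo and Zhang~\cite{LZ23,LRZ}, recently completed in~\cite{LZ26}, the categorical Torelli theorem holds for all such pairs $(d,N)$.

If $d$ divides $N$, then $\mA_X$ is a Calabi--Yau category, see~\cite{Kuz19}, so its Serre functor carries no information about $X$. For cubic fourfolds the categorical Torelli theorem is false; see~\cite{Per}. For the other pairs of this kind, Lin and Zhang~\cite{LZ26} bound the number of hypersurfaces with a given Kuznetsov component in terms of $d$ and $N$, and they prove the theorem when $d$ is sufficiently large. This leaves infinitely many dimensions open for cubics, for quartics, and for each of the other small degrees.

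Our main result applies in every degree. It uses only the Hochschild cohomology of the category.

\begin{theorem}[{ = Theorem~\ref{impl: torelli}}]
  \label{thm: torelli}
  Let $X,X'\subset\P^{N-1}$ be smooth hypersurfaces of degree $d\geq3$, and assume that
  \begin{equation}
    \label{eq: range}
    N(d-2)\geq d(d+5).
  \end{equation}
  If the graded algebras $\HH^*(\mA_X)$ and $\HH^*(\mA_{X'})$ are isomorphic, in particular if $\mA_X$ and $\mA_{X'}$ are equivalent, then $X$ and $X'$ are projectively equivalent.
\end{theorem}

Together with the results quoted above, this reduces the problem to a finite list.

\begin{corollary}[{ = Corollary~\ref{impl: list}}]
  \label{cor: list}
  The categorical Torelli theorem holds for every pair $(d,N)$ with $3\leq d<N$ which does not appear in the following table:
  \begin{equation}
    \label{eq: table}
    \begin{array}{c|c|c|c|c|c|c}
      d & 3 & 4 & 5 & 6 & 7 & 8\\ \hline
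      N & 6,\,9,\,12,\,15,\,18,\,21 & 8,\,12,\,16 & 10,\,15 & 12 & 14 & 16
    \end{array}
  \end{equation}
  In particular, it holds in dimension at least $20$ and in degree at least $9$.
\end{corollary}

The pair $(3,6)$ is a true exception. We do not settle the other thirteen pairs.

The Hochschild cohomology of $\mA_X$ contains the graded pieces $J_0,J_d,J_{2d},\dots$ of the Jacobian ring $J$ of $X$, and Theorem~\ref{thm: torelli} follows from a statement about these pieces.

\begin{theorem}[{ = Theorem~\ref{impl: veronese}}]
  \label{thm: veronese}
  Let $f$ and $f'$ be forms of degree $d\geq3$ in $N$ variables which define smooth hypersurfaces, and let $J$ and $J'$ be their Jacobian rings. Assume~\eqref{eq: range}. If the graded algebras $\bigoplus_iJ_{id}$ and $\bigoplus_iJ'_{id}$ are isomorphic, then $f$ and $f'$ differ by a linear change of variables.
\end{theorem}

\begin{remark}
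  When $d$ divides $N$, the same Veronese subring is what one obtains from the infinitesimal variation of Hodge structure of $X$. Donagi's symmetrizer construction~\cite{Don} produces $J_{b-a}$ from the multiplication of $J_a$ by $J_b$, so it never leaves this subring. For this reason the case $d\mid N$ is excluded from his generic Torelli theorem. Voisin~\cite{Voi} treats that case for general hypersurfaces of large degree using Schiffer variations, which involve higher-order information about the variation of Hodge structure. Theorem~\ref{thm: veronese} needs neither genericity nor any information beyond the ring.
\end{remark}

The idea of the proof is to take Hochschild cohomology once more. Since $J$ is a complete intersection, its own Hochschild cohomology contains classes $y_1,\dots,y_N$ of degree two, the cohomology operators of Gulliksen and Eisenbud~\cite{Gul,Eis}. Unlike the generators $x_1,\dots,x_N$ of $J$, they are algebraically independent, and the relations between the two sets of variables are given by the Hessian matrix of $f$. We show that in a certain range the polynomials in $x$ and $y$ of total degree divisible by $d$ can be computed from the Veronese subring alone. The polynomials in $y$ then give us a projective space, and the Hessian matrix is recovered as a morphism of vector bundles on it.

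\subsubsection*{Structure of the paper}
Section~\ref{sec: preliminaries} collects the facts we need about Jacobian rings, cohomology operators, and the Hessian matrix. In Section~\ref{sec: comparison}, we compare the cohomology operators of a Jacobian ring with those of its Veronese subring. Theorem~\ref{thm: veronese} is proved in Section~\ref{sec: reconstruction}. In Section~\ref{sec: kuznetsov}, we apply it to Kuznetsov components.

\subsubsection*{Notation and conventions}
We work over $\C$. An equivalence of Kuznetsov components means a $\C$-linear equivalence of Fourier--Mukai type, \textit{i.e.}, a quasi-equivalence of the natural dg enhancements. We put $V=\C^N$ and $S=\Sym V^*=\C[x_1,\dots,x_N]$, and $\P(V)$ is the space of lines in $V$. The derivative along $v\in V$ is denoted by $\partial_v$. A form is \emph{smooth} if it defines a smooth hypersurface in $\P(V)$. To distinguish the internal grading from the homological one, we call it the \emph{weight}; the variables $x_i$ have weight one. Unless stated otherwise, $f$ is a smooth form of degree $d\geq3$, and
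\[
  J:=S/(\partial_1f,\dots,\partial_Nf),\qquad B:=\bigoplus_{i\geq0}J_{id}\subset J,\qquad\sigma:=N(d-2).
\]
The ring $B$ keeps the weights it has as a subring of $J$.

\section{Preliminaries}
\label{sec: preliminaries}

\subsection{Background on Jacobian rings}

The partial derivatives of a smooth form are a regular sequence. Hence $J$ is an Artinian complete intersection, the space $J_\sigma$ is one-dimensional, and the pairings $J_a\times J_{\sigma-a}\to J_\sigma$ are perfect. We will apply the following consequences to a polar of $f$. The second one is a special case of the symmetrizer lemma; \textit{cf.}~\cite{Don}.

\begin{lemma}
  \label{lem: macaulay}
  Assume that $N\geq3$. Let $A$ be the Jacobian ring of a smooth form of degree $e\geq3$, so that $A_a=S_a$ for $a\leq e-2$.
  \begin{enumerate}
  \item The multiplication $S_1\times S_{e-2}\to A_{e-1}$ has zero left and right kernels.
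  \item Let $\varphi\colon S_1\to S_{e-2}$ be a linear map such that $l\varphi(m)=m\varphi(l)$ in $A$ for all $l,m\in S_1$. Then $\varphi$ is the multiplication by an element of $S_{e-3}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The socle of $A$ has weight $s=N(e-2)\geq e-1$. If $a+b\leq s$, then an element of $A_a$ which annihilates $A_b$ also annihilates $A_{s-a}$, and so it is zero. This proves (1).

  The map $\varphi$ is a $1$-cocycle of weight $e-3$ in the Koszul complex computing $\Ext^*_S(\C,A)$. By the self-duality of the Koszul complex, $\Ext^1_S(\C,A)$ is isomorphic to $\Tor_{N-1}^S(\C,A)$ with weights lowered by $N$. Since $A$ is a complete intersection of forms of degree $e-1$, this group is concentrated in weight
  \[
    (N-1)(e-1)-N=(e-3)+(N-2)(e-2)>e-3.
  \]
  Thus $\varphi$ is a coboundary, which is the claim in (2).
\end{proof}

\subsection{The algebra of cohomology operators}

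Let $C\to M$ be a homomorphism of finite-dimensional commutative algebras, both graded by nonnegative weights, with $C_0=M_0=\C$. Choose a Tate resolution $P\to C$. This is a weight-preserving quasi-isomorphism from a dg algebra which is free as a graded-commutative algebra, on generators of positive weight and nonnegative homological degree. Put
\[
  \mathbb{S}^p_P:=\Sym^p_P(\Omega_P[1]).
\]
We write $\Hom_P(\mathbb{S}^p_P,M)_e$ for the complex of $P$-linear maps which raise the weight by $e$. The comultiplication of the symmetric algebra makes the direct sum of these complexes over $p$ and $e$ into a commutative dg algebra.

\begin{definition}
  \label{def: operators}
  The \emph{algebra of cohomology operators} of $C$ with coefficients in $M$ is the bigraded commutative algebra $E(C,M)$ with components
  \[
    E^p(C,M)_e:=H^{2p}\bigl(\Hom_P(\mathbb{S}^p_P,M)_e\bigr).
  \]
\end{definition}

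In terms of the cotangent complex, $E^p(C,M)=\Ext^{2p}_C(\Sym^p(L_C[1]),M)$. In particular, the algebra does not depend on $P$, and a homomorphism $C'\to C$ induces a restriction homomorphism $E(C,M)\to E(C',M)$; see~\cite{Qui}. The next computation is a part of the well-known description of the Hochschild cohomology of a complete intersection; \textit{cf.}~\cite{BR}.

\begin{lemma}
  \label{lem: operators of J}
  The algebra $E(J,J)$ is isomorphic to
  \begin{equation}
    \label{eq: R}
    R:=J[y_1,\dots,y_N]\Big/\Bigl(\sum\nolimits_iy_i\,\partial_i\partial_jf,\quad j=1,\dots,N\Bigr).
  \end{equation}
  The subspace $R_{p,m}\subset R$ of elements of degree $p$ in $y$ and degree $m$ in $x$ corresponds to $E^p(J,J)_e$ with $e=m-p(d-1)$.
\end{lemma}

\begin{proof}
  Take for $P$ the Koszul algebra $S\otimes\Lambda(\xi_1,\dots,\xi_N)$, where $\xi_i$ has degree one and weight $d-1$, and its differential is $\partial_if$. Then $\Omega_P[1]$ is freely generated by the elements $dx_j$ of degree one and $d\xi_i$ of degree two. Let $\theta_j$ and $y_i$ be the dual generators. Since the characteristic is zero, the dg algebra $\bigoplus_p\Hom_P(\mathbb{S}^p_P,J)$ is
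  \[
    J\otimes\Lambda(\theta_1,\dots,\theta_N)\otimes\C[y_1,\dots,y_N],\qquad\theta_j\longmapsto\pm\sum\nolimits_iy_i\,\partial_i\partial_jf,
  \]
  where $p$ counts the total number of the symbols $\theta$ and $y$. For fixed $p$, the highest cohomological degree is $2p$, and the term in this degree consists of the elements which do not involve $\theta$. Its quotient by the coboundaries is the part of $R$ of degree $p$ in~$y$. It remains to note that $y_i$ has weight $1-d$.
\end{proof}

\begin{lemma}
  \label{lem: duality}
  For any homomorphism $C\to J$ as above, the space $E^p(C,J)_e$ is dual to a direct summand of the Hochschild homology group $\HH_{2p}(C,J)_{\sigma-e}$. The direct sum decomposition and the duality are both natural in $C$.
\end{lemma}

\begin{proof}
  The Hochschild complex of $C$ with coefficients in $J$ is quasi-isomorphic to that of $P$. The Hochschild--Kostant--Rosenberg map for the free algebra $P$, see~\cite[Section~5.4]{Lod}, gives a natural decomposition
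  \[
    \HH_n(C,J)\cong\bigoplus_pH_n(\mathbb{S}^p_P\otimes_PJ).
  \]
  Since the pairings into $J_\sigma\cong\C$ are perfect, for any complex $G$ of graded $J$-modules we have $\Hom_J(G,J)_e\cong(G_{\sigma-e})^*$. We apply this to $G=\mathbb{S}^p_P\otimes_PJ$.
\end{proof}

\subsection{Some properties of the Hessian matrix}
\label{ssec: hessian}

Put $Y:=\C[y_1,\dots,y_N]$, graded by the usual degree. We view $Y$ as a second copy of the homogeneous coordinate ring of $\P(V)$. The relations of $R$ have degree at least $d-2$ in $x$, so
\begin{equation}
  \label{eq: free pieces}
  R_{p,m}=Y_p\otimes S_m\quad\text{for }m\leq d-3.
\end{equation}
The first relations appear in the graded $Y$-module $F:=\bigoplus_pR_{p,d-2}$. It is the cokernel of the map
\[
  H\colon Y(-1)\otimes V\lra Y\otimes S_{d-2},\qquad1\otimes v\longmapsto\sum\nolimits_iy_i\otimes\partial_i\partial_vf.
\]
We use the same letter for the corresponding morphism $\O(-1)\otimes V\to\O\otimes S_{d-2}$ on $\P(V)$, and we denote its cokernel by $\mF$. The fiber of $\mF$ at a point $u$ is the component of weight $d-2$ of the Jacobian ring of the polar $\partial_uf$.

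\begin{lemma}
  \label{lem: hessian}
  Assume that $N\geq7$.
  \begin{enumerate}
  \item For a general $u\in V$, the form $\partial_uf$ is smooth. The map $H$ is injective.
  \item No nonzero element of $Y_{2d}$ annihilates $F_2$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The polars of $f$ form a base-point-free linear system, so a general one is smooth by Bertini's theorem. The partial derivatives of a smooth form are linearly independent. Hence $H$ is injective at a general point, and (1) follows.

  Suppose that $g\in Y_{2d}$ annihilates $F_2$. Since $F$ is generated in degree zero, $g$ annihilates the sheaf $\mF$. If $d\geq4$, this sheaf has rank $\dim S_{d-2}-N>0$, so $g=0$.

  Let $d=3$. Then $H$ is a square matrix, and $\det H$ is a nonzero form of degree $N$. Consider the closed subset
  \[
    \Gamma:=\{(u,v)\mid\partial_u\partial_vf=0\}\subset\P(V)\times\P(V).
  \]
  The equality $\partial_u^2f=0$ means that $u$ is a singular point of the cubic, so $\Gamma$ is disjoint from the diagonal. Every subvariety of dimension $N-1$ has positive intersection number with the diagonal, and therefore $\dim\Gamma\leq N-2$. It follows that $H$ has corank one at the generic point of each component of the divisor $\{\det H=0\}$. At such a point the stalk of $\mF$ is isomorphic to $\O/(\det H)$. Thus $\det H$ divides $g$, and $g=0$ because $\deg g=6<N$.
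\end{proof}

\begin{lemma}
  \label{lem: presentation}
  The module $\bigoplus_{i\geq0}F_{2+id}$ over the polynomial ring $\Sym(Y_d)$ is generated by $F_2$, and its relations are generated by the kernel of $Y_d\otimes F_2\to F_{d+2}$.
\end{lemma}

\begin{proof}
  We first prove the same statement for the module $\bigoplus_iY_{2+id}$. The space $\Sym^i(Y_d)\otimes Y_2$ is a quotient of $Y_1^{\otimes(id+2)}$. The linear relations allow us to exchange the last tensor factor with any of the first $id$ factors, and the last two factors already commute. These transpositions generate the symmetric group, so the quotient by the linear relations is $Y_{2+id}$.

  The module in the statement is the quotient of $\bigoplus_iY_{2+id}\otimes S_{d-2}$ by the submodule generated by $H(Y_1\otimes V)$. This is a subspace of the space of generators, so the quotient also has a linear presentation.
\end{proof}

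We finish with two lemmas from linear algebra. For a nonzero $u\in V$, we denote by $\mathfrak{p}_u\subset Y$ the homogeneous ideal of the corresponding point of $\P(V)$.

\begin{lemma}
  \label{lem: constancy}
  Let $T$ be a finite-dimensional vector space, and let $a\geq1$. If an endomorphism of $Y_a\otimes T$ preserves the subspace $(\mathfrak{p}_u)_a\otimes T$ for a general $u\in V$, then it has the form $\mathrm{id}\otimes\eta$ for an endomorphism $\eta$ of $T$.
\end{lemma}

\begin{proof}
  These subspaces are the fibers of the kernel of the evaluation map from $Y_a\otimes T\otimes\O$ onto $T\otimes\O(a)$. The endomorphism preserves this subbundle over a dense subset of $\P(V)$, and hence everywhere. So it descends to an endomorphism of $T\otimes\O(a)$, which is given by some $\eta\in\operatorname{End}(T)$. Taking global sections gives the result.
\end{proof}

The proof of the next lemma is the usual extraction of a root in the center of a multilinear form; \textit{cf.}~\cite{Har,BS}.

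\begin{lemma}
  \label{lem: root}
  Let $f$ and $f'$ be forms of degree $d\geq3$. Suppose that there are $\alpha,\beta\in\GL(V)$ such that
  \begin{equation}
    \label{eq: same hessian}
    \partial_u\partial_vf=\partial_{\alpha u}\partial_{\beta v}f'\quad\text{for all }u,v\in V.
  \end{equation}
  Then $f=f'\circ\delta$ for some $\delta\in\GL(V)$.
\end{lemma}

\begin{proof}
  Let $\Phi$ and $\Phi'$ be the symmetric multilinear forms associated with $f$ and $f'$. The assumption says that
  \[
    \Phi(v_1,\dots,v_d)=\Phi'(\alpha v_1,\beta v_2,v_3,\dots,v_d).
  \]
  Call an operator \emph{self-adjoint} if it can be moved from any argument of $\Phi'$ to any other. Since $\Phi$ is symmetric in $v_2$ and $v_3$ and $\alpha$ is invertible, $\beta$ is self-adjoint. Hence $\Phi(v_1,\dots,v_d)=\Phi'(\gamma v_1,v_2,\dots,v_d)$, where $\gamma=\beta\alpha$. The symmetry of $\Phi$ now shows that $\gamma$ is self-adjoint, and so is any polynomial in $\gamma$. Since $\gamma$ is invertible, there is such a polynomial $\delta$ with $\delta^d=\gamma$. Then $\Phi(v_1,\dots,v_d)=\Phi'(\delta v_1,\dots,\delta v_d)$.
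\end{proof}

\section{Cohomology operators via the Veronese subring}
\label{sec: comparison}

The goal of this section is to show that several graded pieces of the algebra $R$ depend only on $B$. By Lemma~\ref{lem: duality}, this amounts to comparing $\HH_*(B,J)$ and $\HH_*(J,J)$ in large weights.

The motivation is geometric. The ring $B$ is the ring of invariants of the group $\mu_d$ acting on $J$ by scalars. This action on $V$ is free outside the origin, so one expects $B\subset J$ to behave in large weights like a Galois extension. As $J$ is supported at the origin, this is useful only with an explicit bound on the weights. Our bound is in the spirit of Backelin's theorem on Veronese subrings~\cite{Bac}, and its proof uses Priddy's lexicographic filtration of the bar complex~\cite{Pri}.

For $\zeta\in\mu_d$, let $J_\zeta$ be the $J$-bimodule $J$ in which the left action of an element of weight $w$ is multiplied by $\zeta^w$. Let $B_+\subset B$ be the ideal of elements of positive weight. Consider the complex of $J$-bimodules
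\begin{equation}
  \label{eq: K}
  K:=\Bigl[\ \cdots\lra J\otimes B_+^{\otimes2}\otimes J\lra J\otimes B_+\otimes J\lra J\otimes J\xrightarrow{\ \varepsilon\ }\bigoplus_{\zeta\in\mu_d}J_\zeta\ \Bigr],
\end{equation}
with the last term in homological degree zero. The part to the left of $\varepsilon$ is the normalized bar complex computing $J\Lotimes_BJ$, and $\varepsilon(g\otimes h)=(\zeta^wgh)_\zeta$ for $g\in J_w$.

\begin{lemma}
  \label{lem: galois}
  The group $H_i(K)$ is concentrated in weights less than $(i+1)d$.
\end{lemma}

\begin{proof}
  Fix a weight $w\geq0$. The discrete Fourier transform identifies $\bigoplus_\zeta J_\zeta$, as a graded vector space, with a sum of copies of $J$ indexed by $\mathbb{Z}/d$, in such a way that $\varepsilon$ sends $g\otimes h$ to $gh$ in the copy indexed by the weight of $g$. So the weight $w$ part of $K$ splits into $d$ complexes according to the weight of the first tensor factor modulo $d$. Let $K'$ be the summand corresponding to a residue $a$, and put
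  \[
    \Pi:=\{t\in\mathbb{Z}\mid0\leq t\leq w,\ t\equiv a\bmod d\}.
  \]
  Then
  \begin{equation}
    \label{eq: cube}
    K'_i=\bigoplus_{T=\{t_1<\dots<t_i\}\subset\Pi}J_{t_1}\otimes J_{t_2-t_1}\otimes\dots\otimes J_{w-t_i},
  \end{equation}
  where the empty set contributes $J_w$. The differential is the alternating sum of the maps which delete an element of $T$ and multiply the two adjacent factors. We claim that $H_i(K')=0$ for $i<|\Pi|$. This implies the lemma since $|\Pi|\geq i+1$ when $w\geq(i+1)d$.

  Replace $J$ in~\eqref{eq: cube} by the Koszul algebra $P=S\otimes\Lambda(\xi_1,\dots,\xi_N)$. We get a finite double complex whose totalization is quasi-isomorphic to $K'$. By the spectral sequence of this double complex, it is enough to show that there is no homology in total degrees less than $|\Pi|$ when the differential of $P$ is replaced by zero.

  Order the letters as $x_1<\dots<x_N<\xi_1<\dots<\xi_N$. We picture a word $\omega$ of weight $w$ as a subdivision of the segment $[0,w]$, in which each $x_j$ occupies an interval of length $1$ and each $\xi_j$ an interval of length $d-1$. Let $\Pi(\omega)\subset\Pi$ be the set of points which are not interior to any of these intervals. Call the common endpoint of two consecutive letters $z,z'$ a \emph{descent} if $z>z'$, or if $z=z'=\xi_j$ for some $j$. Let $D(\omega)$ be the set of descents. The words without descents form a basis of $P$. Hence, by concatenation, the double complex has a basis consisting of the pairs
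  \[
    (\omega,T),\qquad D(\omega)\subset T\subset\Pi(\omega).
  \]

  If $t\in T$ is not a descent, then deleting it gives $\pm(\omega,T\setminus\{t\})$. If $t$ is a descent, then deleting it gives either zero or $\pm(\omega',T\setminus\{t\})$, where $\omega'$ is obtained by sorting an unsorted subword of $\omega$ and so is lexicographically smaller than $\omega$. Thus the lexicographic order defines a finite filtration by subcomplexes. Its graded piece corresponding to $\omega$ is spanned by the sets $T$ between $D(\omega)$ and $\Pi(\omega)$. If there is a point $t\in\Pi(\omega)\setminus D(\omega)$, this piece is the cone of the isomorphism given by deleting $t$, so it is acyclic.

  Consequently only the words with $D(\omega)=\Pi(\omega)$ can contribute to the homology. Such a word contributes in total degree $|\Pi(\omega)|+r$, where $r$ is the number of occurrences of the letters $\xi_j$ in $\omega$. Every point of $\Pi\setminus\Pi(\omega)$ is interior to an interval of length $d-1$, and no such interval contains two points of $\Pi$. Hence $|\Pi(\omega)|+r\geq|\Pi|$, which proves the claim.
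\end{proof}

\begin{lemma}
  \label{lem: twisted}
  If $\zeta\neq1$, then $\HH_*(J,J_\zeta)$ is concentrated in weight zero.
\end{lemma}

\begin{proof}
  For a commutative graded algebra $C$, put $\mathbb{T}(C):=C\Lotimes_{C\otimes C}C_\zeta$. Let $Z=\C[z_1,\dots,z_N]$ with $z_i$ of weight $d-1$, and map $Z$ to $S$ by $z_i\mapsto\partial_if$. Then $J\cong S\Lotimes_Z\C$. Derived tensor products of commutative algebras are homotopy pushouts, so they commute with one another, and
  \[
    \mathbb{T}(J)\cong\mathbb{T}(S)\Lotimes_{\mathbb{T}(Z)}\C.
  \]
  The algebra $\mathbb{T}(S)$ is computed by the Koszul complex of the elements $(1-\zeta)x_i$, and $\mathbb{T}(Z)$ by that of the elements $(1-\zeta^{d-1})z_i$. Since $\zeta$ and $\zeta^{d-1}=\zeta^{-1}$ are different from $1$, both are quasi-isomorphic to $\C$. Hence $\mathbb{T}(J)\cong\C$.
\end{proof}

\begin{proposition}
  \label{prop: homology comparison}
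  The natural map $\HH_n(B,J)_w\to\HH_n(J,J)_w$ is surjective for $w\geq(n+1)d$ and bijective for $w\geq(n+2)d$.
\end{proposition}

\begin{proof}
  Put $J^e:=J\otimes J$ and $G:=J\Lotimes_{J^e}K$. The bar complex in~\eqref{eq: K} consists of free $J^e$-modules, and its tensor product with $J$ is the Hochschild complex of $B$ with coefficients in $J$. So there is an exact sequence
  \begin{equation}
    \label{eq: long exact}
    H_{n+1}(G)\lra\HH_n(B,J)\lra\bigoplus_{\zeta\in\mu_d}\HH_n(J,J_\zeta)\lra H_n(G).
  \end{equation}
  The component $\zeta=1$ of the middle arrow is the map in the statement.

  We have $\Tor_j^{J^e}(J,\C)\cong\Tor_j^J(\C,\C)$. By Tate's resolution for complete intersections~\cite{Tat}, the algebra $\Tor^J_*(\C,\C)$ has exterior generators of degree $1$ and weight $1$, and divided power generators of degree $2$ and weight $d-1$. In particular, the weights of $\Tor_j^{J^e}(J,\C)$ are at most $jd$. By Lemma~\ref{lem: galois}, the bimodule $H_i(K)$ has a finite filtration whose factors are copies of $\C$ of weights less than $(i+1)d$. Hence the weights of $\Tor_j^{J^e}(J,H_i(K))$ are less than $(i+j+1)d$. These groups form a spectral sequence converging to $H_{i+j}(G)$, so $H_n(G)_w=0$ for $w\geq(n+1)d$. The proposition now follows from~\eqref{eq: long exact} and Lemma~\ref{lem: twisted}.
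\end{proof}

We return to cohomology operators. The ring $B$ has a Tate resolution with all weights divisible by $d$, so $E^p(B,J)_e=E^p(B,B)_e$ whenever $d$ divides $e$. The weight $m-p(d-1)$ of $R_{p,m}$ is congruent to $p+m$ modulo $d$. Thus the restriction from $J$ to $B$ gives a homomorphism of algebras
\[
  \rho\colon\bigoplus_{d\,\mid\,p+m}R_{p,m}\lra E(B,B).
\]

\begin{theorem}
  \label{thm: comparison}
  Let $p+m=rd$, where $r$ is a nonnegative integer. The map
  \[
    \rho\colon R_{p,m}\lra E^p(B,B)_{m-p(d-1)}
  \]
  is injective if $\sigma\geq(p+r+1)d$, and bijective if $\sigma\geq(p+r+2)d$.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem: duality}, this map is dual to a direct summand of the map from Proposition~\ref{prop: homology comparison} with
  \[
    n=2p,\qquad w=\sigma-m+p(d-1)=\sigma+(p-r)d.
  \]
  The two inequalities in the statement are $w\geq(n+1)d$ and $w\geq(n+2)d$.
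\end{proof}

\begin{corollary}
  \label{cor: transport}
  Let $f$ and $f'$ be smooth forms of degree $d\geq3$, and mark the objects associated with $f'$ by a prime. Assume that $\sigma\geq d(d+5)$ and that $B\cong B'$ as graded algebras. Then there are linear isomorphisms
  \[
    \psi_p\colon R_{p,d-p}\lra R'_{p,d-p}\quad(0\leq p\leq d),\qquad\psi\colon R_{d+2,d-2}\lra R'_{d+2,d-2}
  \]
  such that
  \begin{equation}
    \label{eq: multiplicative}
    \psi(st)=\psi_p(s)\psi_q(t)\quad\text{for }s\in R_{p,d-p},\ t\in R_{q,d-q},\ p+q=d+2.
  \end{equation}
\end{corollary}

\begin{proof}
  The isomorphism $B\cong B'$ induces an isomorphism of bigraded algebras $\Psi\colon E(B,B)\to E(B',B')$. By Theorem~\ref{thm: comparison} with $r=1$, the maps $\rho$ and $\rho'$ identify $R_{p,d-p}$ and $R'_{p,d-p}$ with corresponding graded pieces of these algebras for all $p\leq d$. This defines $\psi_p$. By the same theorem with $r=2$ and $p=d+2$, the map $\rho$ is injective on $R_{d+2,d-2}$, and likewise for $\rho'$. The space $R_{d+2,d-2}$ is spanned by the products of elements of $R_{d,0}$ and $R_{2,d-2}$, and likewise for $R'$. Hence $\Psi$ maps $\rho(R_{d+2,d-2})$ onto $\rho'(R'_{d+2,d-2})$. This defines $\psi$, and~\eqref{eq: multiplicative} holds since $\Psi$, $\rho$, and $\rho'$ are multiplicative.
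\end{proof}

\section{Reconstruction of the form}
\label{sec: reconstruction}

Now we recover $f$ from the data in Corollary~\ref{cor: transport}. In the notation of Section~\ref{ssec: hessian}, we have $R_{d+2,d-2}=F_{d+2}$, and we use only two of the products:
\[
  Y_d\times F_2\lra F_{d+2},\qquad(Y_{d-1}\otimes S_1)\times(Y_3\otimes S_{d-3})\lra F_{d+2}.
\]
The first one determines the variables $y$ and the sheaf $\mF$, which is enough for cubics. The second one is used for $d\geq4$ to determine the variables $x$.

\begin{theorem}[{ = Theorem~\ref{thm: veronese}}]
  \label{impl: veronese}
  Let $f$ and $f'$ be smooth forms of degree $d\geq3$ in $N$ variables, where $N(d-2)\geq d(d+5)$. If $B\cong B'$ as graded algebras, then $f$ and $f'$ differ by a linear change of variables.
\end{theorem}

\begin{proof}
  The inequality implies that $N\geq7$, so all the lemmas of Section~\ref{sec: preliminaries} apply. Let $\psi_p$ and $\psi$ be the isomorphisms from Corollary~\ref{cor: transport}. We will show that~\eqref{eq: same hessian} holds after a linear change of variables in $f'$. By Lemma~\ref{lem: root}, this proves the theorem.

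  \emph{Step 1: the variables $y$.}
  The map $\psi_d$ is an automorphism of the vector space $Y_d$, and it induces an automorphism of $\Sym(Y_d)$. By~\eqref{eq: multiplicative}, the map $\psi_d\otimes\psi_2$ identifies the kernels of $Y_d\otimes F_2\to F_{d+2}$ and $Y_d\otimes F'_2\to F'_{d+2}$. By Lemma~\ref{lem: presentation}, we get an isomorphism
  \begin{equation}
    \label{eq: modules}
    \bigoplus_{i\geq0}F_{2+id}\cong\bigoplus_{i\geq0}F'_{2+id}
  \end{equation}
  which is semilinear with respect to this automorphism. By Lemma~\ref{lem: hessian}(2), the annihilator of either module in $\Sym^2(Y_d)$ is the kernel of $\Sym^2(Y_d)\to Y_{2d}$. So $\psi_d$ preserves this space of quadrics. Their common zero locus is the Veronese variety $\P(V)\subset\P(Y_d^*)$, and every automorphism of $\P(V)$ is linear. It follows that $\psi_d$ is induced by a linear substitution of the variables $y$, up to a scalar which can be absorbed into the substitution.

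  We change the variables $y$ in $R'$ so that $\psi_d$ becomes the identity. After this the map $H'$ which presents $F'$ is given at a point $u\in V$ by
  \begin{equation}
    \label{eq: twisted hessian}
    H'(u)\colon v\longmapsto\partial_{\alpha u}\partial_vf'
  \end{equation}
  for some $\alpha\in\GL(V)$. We are still free to change the variables $x$ in $R'$. By the chain rule, this replaces $f'$ with an equivalent form and $\alpha$ with another operator, and the relations of $F'$ keep the shape~\eqref{eq: twisted hessian}.

  \emph{Step 2: the case $d=3$.}
  The isomorphism~\eqref{eq: modules} is now linear over $\bigoplus_iY_{id}$, so it gives an isomorphism of sheaves $\mF\cong\mF'$ on $\P(V)$. By Lemma~\ref{lem: hessian}(1), there is an exact sequence
  \[
    0\lra\O(-1)\otimes V\xrightarrow{\ H\ }\O\otimes S_1\lra\mF\lra0,
  \]
  and a similar one for $\mF'$. Here $S_1=H^0(\mF)$, and the surjection is the evaluation map. Hence the isomorphism of sheaves extends to an isomorphism of the two sequences, given by an automorphism of $S_1$ and an automorphism $\beta$ of $V$. After a change of the variables $x$ in $R'$, the first of these is the identity, and then we have~\eqref{eq: same hessian}.

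  \emph{Step 3: the variables $x$.}
  From now on $d\geq4$. By Lemma~\ref{lem: hessian}(1), for a general $u\in V$ the forms $\partial_uf$ and $\partial_{\alpha u}f'$ are smooth. Let $A^u$ and $A'^u$ be their Jacobian rings. The substitution $y=u$ gives an isomorphism
  \[
    F_{d+2}\big/(\mathfrak{p}_u)_d\,F_2\cong A^u_{d-2},
  \]
  and similarly for $F'$. Since $\psi_d=\mathrm{id}$, the identity~\eqref{eq: multiplicative} with $(p,q)=(d,2)$ shows that $\psi$ descends to an isomorphism $\psi^u\colon A^u_{d-2}\to A'^u_{d-2}$.

  By~\eqref{eq: free pieces}, the maps $\psi_{d-1}$ and $\psi_3$ are automorphisms of $Y_{d-1}\otimes S_1$ and $Y_3\otimes S_{d-3}$, respectively. Consider the pairing
  \[
    (Y_{d-1}\otimes S_1)\times(Y_3\otimes S_{d-3})\lra F_{d+2}\lra A^u_{d-2}.
  \]
  It substitutes $y=u$ in both arguments and multiplies the results in $A^u$. By Lemma~\ref{lem: macaulay}(1) with $e=d-1$, its left kernel is $(\mathfrak{p}_u)_{d-1}\otimes S_1$, and its right kernel is $(\mathfrak{p}_u)_3\otimes S_{d-3}$. The pairing with values in $A'^u_{d-2}$ has the same kernels. By~\eqref{eq: multiplicative} with $(p,q)=(d-1,3)$, these subspaces are preserved by $\psi_{d-1}$ and $\psi_3$. This holds for a general $u$, so Lemma~\ref{lem: constancy} gives
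  \[
    \psi_{d-1}=\mathrm{id}\otimes\vartheta,\qquad\psi_3=\mathrm{id}\otimes\eta,
  \]
  where $\vartheta\in\GL(S_1)$ and $\eta\in\GL(S_{d-3})$. We change the variables $x$ in $R'$ so that $\vartheta=\mathrm{id}$.

  We claim that $\eta$ is then a scalar. Fix a general $u$. We have $\psi^u(lg)=l\,\eta(g)$ for $l\in S_1$ and $g\in S_{d-3}$. Hence for $l,m\in S_1$ and $h\in S_{d-4}$,
  \[
    l\,\eta(mh)=\psi^u(lmh)=m\,\eta(lh)\quad\text{in }A'^u.
  \]
  By Lemma~\ref{lem: macaulay}(2), for each $h$ the map $l\mapsto\eta(lh)$ is the multiplication by an element of $S_{d-4}$. Thus $\eta$ preserves the subspace $lS_{d-4}$ for every linear form $l$. Taking sums of such subspaces, we see that $\eta$ preserves the space of forms vanishing at any given point of $\P(V)$. By Lemma~\ref{lem: constancy}, applied to the ring $S$ and to $T=\C$, it is a scalar.

  \emph{Step 4: the Hessian matrix.}
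  Both $\psi_{d-1}$ and $\psi_3$ are now nonzero scalars. So by~\eqref{eq: multiplicative}, the maps from $(Y_{d-1}\otimes S_1)\otimes(Y_3\otimes S_{d-3})$ to $F_{d+2}$ and to $F'_{d+2}$ have the same kernel. Both maps factor through the surjection onto $Y_{d+2}\otimes S_{d-2}$, and hence
  \[
    H(Y_{d+1}\otimes V)=H'(Y_{d+1}\otimes V).
  \]
  Therefore the morphisms $H,H'\colon\O(-1)\otimes V\to\O\otimes S_{d-2}$ have the same image. They are injective by Lemma~\ref{lem: hessian}(1), so $H=H'\circ\beta$ for an automorphism $\beta$ of $\O(-1)\otimes V$, \textit{i.e.}, for some $\beta\in\GL(V)$. In view of~\eqref{eq: twisted hessian}, this is the identity~\eqref{eq: same hessian}.
\end{proof}

\section{Kuznetsov components}
\label{sec: kuznetsov}

It remains to find the ring $B$ inside the category. Let $X=\{f=0\}\subset\P^{N-1}$ be a smooth hypersurface of degree $d$, where $3\leq d<N$. By Orlov's theorem~\cite{Orl}, in its dg form~\cite[Theorem~6.13]{BFK}, the category $\mA_X$ is equivalent to the category of graded matrix factorizations of $f$. In that category the shift of weights by $d$ is the functor $[2]$. So the multiplication by a form of degree $id$ defines a class in $\HH^{2i}(\mA_X)$, and products of forms go to products of classes. The Hochschild cohomology was computed by Ballard, Favero and Katzarkov, extending a result of Dyckerhoff~\cite{Dyc}.

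\begin{theorem}[{\textit{cf.}~\cite[Theorem~5.39]{BFK}}]
  \label{thm: BFK}
  The multiplication by forms induces an injective homomorphism of algebras $B\to\HH^*(\mA_X)$ which sends $J_{id}$ to $\HH^{2i}(\mA_X)$. If $d$ does not divide $N$, it is an isomorphism. If $d$ divides $N$, its cokernel has dimension $d-1$ and is concentrated in degree $N-2N/d$.
\end{theorem}

Here $B$ is the summand of the identity element in a decomposition indexed by $\mu_d$, and the cokernel is the sum of the other summands. See also~\cite{HR,LZ23} for the use of this description in Torelli theorems.

\begin{theorem}[{ = Theorem~\ref{thm: torelli}}]
  \label{impl: torelli}
  Let $X,X'\subset\P^{N-1}$ be smooth hypersurfaces of degree $d\geq3$, where $N(d-2)\geq d(d+5)$. If the graded algebras $\HH^*(\mA_X)$ and $\HH^*(\mA_{X'})$ are isomorphic, in particular if $\mA_X$ and $\mA_{X'}$ are equivalent, then $X$ and $X'$ are projectively equivalent.
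\end{theorem}

\begin{proof}
  An equivalence of dg categories induces an isomorphism of their Hochschild cohomology algebras, so we assume that these algebras are isomorphic. The inequality gives $d<N$ and $N-2N/d\geq d+5>2$. Hence $\HH^2(\mA_X)=J_d$ by Theorem~\ref{thm: BFK}. Since $B$ is generated by $J_d$, the subalgebra of $\HH^*(\mA_X)$ generated by $\HH^2(\mA_X)$ is isomorphic to $B$. The same holds for $X'$. Thus $B\cong B'$ as graded algebras, and Theorem~\ref{impl: veronese} applies.
\end{proof}

\begin{corollary}[{ = Corollary~\ref{cor: list}}]
  \label{impl: list}
  The categorical Torelli theorem holds for every pair $(d,N)$ with $3\leq d<N$ which does not appear in the table~\eqref{eq: table}. In particular, it holds in dimension at least $20$ and in degree at least $9$.
\end{corollary}

\begin{proof}
  For the pairs in which $d$ does not divide $N$, this is the result of~\cite{LZ26} recalled in the introduction. Let $N=kd$ with $k\geq2$. Theorem~\ref{impl: torelli} applies unless $k(d-2)<d+5$. This inequality means $k\leq7$ for $d=3$, $k\leq4$ for $d=4$, $k\leq3$ for $d=5$, and $k=2$ for $d=6,7,8$. It has no solutions for $d\geq9$. These are exactly the pairs in~\eqref{eq: table}, and the largest dimension $N-2$ among them is $19$.
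\end{proof}

\begin{remark}
  Sharper estimates in Section~\ref{sec: comparison} might shorten the table, but they cannot remove all thirteen open cases. The group $\HH_{2d}(B,J)$ has weights at least $2d^2$, so by Lemma~\ref{lem: duality} the map $\rho$ vanishes on $Y_d$ when $\sigma<d(d+1)$. For example, this happens for cubic sevenfolds and quartic sixfolds, and these require a different argument.
\end{remark}

\begin{thebibliography}{BMMS12}

\bibitem[Bac86]{Bac}
J.~Backelin, \emph{On the rates of growth of the homologies of Veronese subrings}, in: \emph{Algebra, algebraic topology and their interactions}, pp.~79--100, Lecture Notes in Math., vol.~1183, Springer, Berlin, 1986.

\bibitem[BFK14]{BFK}
M.~Ballard, D.~Favero, and L.~Katzarkov, \emph{A category of kernels for equivariant factorizations and its implications for Hodge theory}, Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ \textbf{120} (2014), 1--111.

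\bibitem[BS06]{BS}
G.\,R.~Belitskii and V.\,V.~Sergeichuk, \emph{Congruence of multilinear forms}, Linear Algebra Appl.\ \textbf{418} (2006), 751--762.

\bibitem[BMMS12]{BMMS}
M.~Bernardara, E.~Macr\`i, S.~Mehrotra, and P.~Stellari, \emph{A categorical invariant for cubic threefolds}, Adv.\ Math.\ \textbf{229} (2012), 770--803.

\bibitem[BO01]{BO}
A.~Bondal and D.~Orlov, \emph{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compos.\ Math.\ \textbf{125} (2001), 327--344.

\bibitem[BR15]{BR}
R.-O.~Buchweitz and C.~Roberts, \emph{The multiplicative structure on Hochschild cohomology of a complete intersection}, J.~Pure Appl.\ Algebra \textbf{219} (2015), 402--428.

\bibitem[Don83]{Don}
R.~Donagi, \emph{Generic Torelli for projective hypersurfaces}, Compos.\ Math.\ \textbf{50} (1983), 325--353.

\bibitem[Dyc11]{Dyc}
T.~Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math.~J.\ \textbf{159} (2011), 223--274.

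\bibitem[Eis80]{Eis}
D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{260} (1980), 35--64.

\bibitem[Gul74]{Gul}
T.\,H.~Gulliksen, \emph{A change of ring theorem with applications to Poincar\'e series and intersection multiplicity}, Math.\ Scand.\ \textbf{34} (1974), 167--183.

\bibitem[Har75]{Har}
D.\,K.~Harrison, \emph{A Grothendieck ring of higher degree forms}, J.~Algebra \textbf{35} (1975), 123--138.

\bibitem[HR19]{HR}
D.~Huybrechts and J.\,V.~Rennemo, \emph{Hochschild cohomology versus the Jacobian ring and the Torelli theorem for cubic fourfolds}, Algebr.\ Geom.\ \textbf{6} (2019), 76--99.

\bibitem[Kuz19]{Kuz19}
A.~Kuznetsov, \emph{Calabi--Yau and fractional Calabi--Yau categories}, J.~reine angew.\ Math.\ \textbf{753} (2019), 239--267.

\bibitem[LRZ24]{LRZ}
X.~Lin, J.\,V.~Rennemo, and S.~Zhang, \emph{IVHS via Kuznetsov components and categorical Torelli theorems for weighted hypersurfaces}, preprint, arXiv:2408.08266, 2024.

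\bibitem[LZ23]{LZ23}
X.~Lin and S.~Zhang, \emph{Serre algebra, matrix factorizations and categorical Torelli theorem for hypersurfaces}, preprint, arXiv:2310.09927, 2023.

\bibitem[LZ26]{LZ26}
\bysame, \emph{Categorical Torelli and Fourier--Mukai partners of hypersurfaces}, preprint, arXiv:2611.05915, 2026.

\bibitem[Lod98]{Lod}
J.-L.~Loday, \emph{Cyclic homology}, 2nd ed., Grundlehren math.\ Wiss., vol.~301, Springer, Berlin, 1998.

\bibitem[Orl09]{Orl}
D.~Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, in: \emph{Algebra, arithmetic, and geometry, Vol.~II}, pp.~503--531, Progr.\ Math., vol.~270, Birkh\"auser, Boston, 2009.

\bibitem[Per21]{Per}
L.~Pertusi, \emph{Fourier--Mukai partners for very general special cubic fourfolds}, Math.\ Res.\ Lett.\ \textbf{28} (2021), 213--243.

\bibitem[Pir22]{Pir}
D.~Pirozhkov, \emph{Categorical Torelli theorem for hypersurfaces}, preprint, arXiv:2208.13604, 2022.

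\bibitem[Pri70]{Pri}
S.\,B.~Priddy, \emph{Koszul resolutions}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{152} (1970), 39--60.

\bibitem[Qui70]{Qui}
D.~Quillen, \emph{On the (co-)homology of commutative rings}, in: \emph{Applications of categorical algebra}, pp.~65--87, Proc.\ Sympos.\ Pure Math., vol.~17, Amer.\ Math.\ Soc., Providence, RI, 1970.

\bibitem[Tat57]{Tat}
J.~Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J.~Math.\ \textbf{1} (1957), 14--27.

\bibitem[Voi22]{Voi}
C.~Voisin, \emph{Schiffer variations and the generic Torelli theorem for hypersurfaces}, Compos.\ Math.\ \textbf{158} (2022), 89--122.

\end{thebibliography}

\end{document}
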